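\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Wf}{\mathfrak{W}^{s,p}}
\newcommand{\Wo}{\mathring{\mathfrak{W}}^{s,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A pointwise proof of nonlocal trace and Hardy-type theorems]{A pointwise proof of the trace and Hardy-type theorems for nonlocal function spaces with heterogeneous localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the trace theorem of Du, Mengesha and Tian for the nonlocal space $\Wf(\Om)$, on every bounded Lipschitz domain and for all $s\in(0,1]$ with $ps>1$. Two nearby points share a large part of their interaction balls, so the values of a function at these points differ by at most a constant times the sum of its two mean oscillations. Summing this inequality along segments transversal to the boundary gives the theorem. The proof uses no smoothing, no partition of unity and no classical trace theorem. The accompanying Hardy-type and Poincar\'e-type inequalities follow from the same estimate, without a compactness argument.
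\end{abstract}

\maketitle

\section{Introduction and Main results}\label{sec:intro}

We begin by recalling the space $\Wf(\Om)$ studied by Du, Mengesha and Tian \cite{DMT}. Throughout, $\Om\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, and
\[
1\le p<\infty,\qquad 0<s\le 1,\qquad ps>1 .
\]
Write $\delta(x)=\dist(x,\partial\Om)$ and let $B_r(x)$ be the open ball with center $x$ and radius $r$. Set
\[
|u|^p_{\Wf(\Om)}=\int_\Om\int_{B_{\delta(x)}(x)}\frac{|u(y)-u(x)|^p}{\delta(x)^{d+ps}}\,dy\,dx,
\qquad
\|u\|^p_{\Wf(\Om)}=\|u\|^p_{L^p(\Om)}+|u|^p_{\Wf(\Om)} .
\]
Completing the Lipschitz functions $C^{0,1}(\overline\Om)$ in this norm gives $\Wf(\Om)$, and completing $C^{0,1}_c(\Om)$ gives $\Wo(\Om)$. With $\sigma$ the surface measure, the Banach space $W^{s-1/p,p}(\partial\Om)$ is normed by
\[
\|f\|^p_{W^{s-1/p,p}(\partial\Om)}=\int_{\partial\Om}|f|^p\,d\sigma+\int_{\partial\Om}\int_{\partial\Om}\frac{|f(\xi)-f(\eta)|^p}{|\xi-\eta|^{d+ps-2}}\,d\sigma(\xi)\,d\sigma(\eta).
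\]

An element of $\Wf(\Om)$ need not be better than $L^p$ in the interior, but it has boundary values because the range of interaction shrinks to zero at $\partial\Om$. This makes it possible to impose classical boundary and interface conditions on nonlocal models; see \cite{TTD,SD,DHMST} and, for recent uses, \cite{CLQ,HST}. The basic result is the following one, proved by Tian and Du \cite{TD} for $p=2$, $s=1$ and in general in \cite[Theorem 1.1]{DMT}. Our goal is a simpler proof of it.

\begin{thm}[General trace theorem]\label{thm:trace}
The restriction $u\mapsto u|_{\partial\Om}$, defined on $C^{0,1}(\overline\Om)$, extends in exactly one way to a bounded linear operator $T:\Wf(\Om)\to W^{s-1/p,p}(\partial\Om)$. It satisfies
\begin{equation}\label{eq:trace}
\|Tu\|_{W^{s-1/p,p}(\partial\Om)}\le C\|u\|_{\Wf(\Om)}\qquad\text{for all }u\in\Wf(\Om),
\end{equation}
where $C$ is determined by $s$, $p$, $d$ and the boundary character of $\Om$.
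\end{thm}

Three approaches are known to us. The proofs in \cite{TD,DMT} combine a one-dimensional Hardy-type inequality, a coupled pair of estimates for normal and tangential seminorms, a comparison between different ranges of interaction, and a partition of unity. Foss \cite{Foss} follows mean values over balls to the boundary. He covers much rougher domains, but in the present setting his statement gives traces of each order $\beta<s-1/p$. The most direct proofs so far are those of Scott and Du \cite[Theorem 1.3]{SD} for $s=1$ and of Du, Han, Mengesha, Scott and Tian \cite[Theorem 4.3]{DHMST} in the fractional case. They smooth $u$ by a convolution whose radius is a regularized distance to the boundary, estimate the gradient of the result, check that the boundary values are unchanged, and apply trace theorems for classical, fractional or weighted Sobolev spaces.

The proof given here needs neither the smoothing nor those theorems. It rests on the observation that, however rough $u$ is, its values can be compared directly:
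\[
|u(x)-u(y)|\le 3^d\big(g(x)+g(y)\big)\qquad\text{whenever }|x-y|\le\tfrac12\delta(x),
\]
where $g(x)$ is the mean of $|u-u(x)|$ over $B_{\delta(x)}(x)$. The roughness is carried by $g$, and a weighted $L^p$-norm of $g$ is controlled by the seminorm. The inequality holds for all such pairs, in any direction, so we may apply it along a single line. What remains is one geometric series and one integration in polar coordinates.

The ingredients have a history. Inequalities of this two-point form are due to Haj\l asz \cite{H}, and Haj\l asz and Martio \cite{HM} used them to study traces. Koskela and Saksman \cite{KS} considered the version restricted to pairs that are close compared with their distance to the boundary, and they applied pointwise inequalities to Hardy inequalities. Averaging over a common ball and summing over geometric scales are standard devices. Joining two boundary points by a path that goes up, across and down is familiar from proofs of Gagliardo's theorem \cite{Gag}, and is also used in \cite{TD,DMT}. The contribution of this note is to see that the nonlocal seminorm supplies a two-point inequality at once, and that this replaces the machinery described above.

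The same estimate gives the second theorem of \cite{DMT}; see \cite{DV} for related inequalities.

\begin{thm}[Hardy-type inequality]\label{thm:hardy}
With a constant $C=C(s,p,\Om)$, every $u\in\Wo(\Om)$ satisfies
\begin{equation}\label{eq:hardy}
\int_\Om\frac{|u(x)|^p}{\delta(x)^{ps}}\,dx\le C\,|u|^p_{\Wf(\Om)} .
\end{equation}
\end{thm}

Section \ref{sec:prelim} contains the two-point inequality and fixes coordinates near the boundary. Section \ref{sec:patch} sums the inequality along vertical segments. The proof of Theorem \ref{thm:trace} is completed in Section \ref{sec:trace}. The rest of Section \ref{sec:lip}, which is not needed for that theorem, proves Theorem \ref{thm:hardy} and treats shorter ranges of interaction. We close with a few remarks.

\section{Some definitions and preliminary estimates}\label{sec:prelim}

For $u\in C(\overline\Om)$, define the mean oscillation
\[
g(x)=\fint_{B_{\delta(x)}(x)}|u(z)-u(x)|\,dz,\qquad x\in\Om,
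\]
where $\fint$ is the average. This is a continuous function, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_\Om\frac{g(x)^p}{\delta(x)^{ps}}\,dx\le\frac{1}{|B_1(0)|}\,|u|^p_{\Wf(\Om)} .
\end{equation}

\begin{lem}[Two-point inequality]\label{lem:two}
If $x\in\Om$ and $|x-y|\le\frac12\delta(x)$, then $y\in\Om$ and
\[
|u(x)-u(y)|\le 3^d\big(g(x)+g(y)\big).
\]
\end{lem}

\begin{proof}
We have $\frac12\delta(x)\le\delta(y)\le\frac32\delta(x)$. Hence $B=B_{\delta(x)/2}(y)$ lies in both $B_{\delta(x)}(x)$ and $B_{\delta(y)}(y)$, and fills at least the fraction $3^{-d}$ of each. Average $|u(x)-u(y)|\le|u(z)-u(x)|+|u(z)-u(y)|$ over $z\in B$.
\end{proof}

Next we fix coordinates. Since $\Om$ is a bounded Lipschitz domain, there are $L,R>0$ such that each $\xi\in\partial\Om$ is the origin of an orthonormal coordinate system $x=(x',x_d)$ in which
\[
\Om\cap B_R(0)=\{x_d>\zeta(x')\}\cap B_R(0),
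\]
with $\zeta:\R^{d-1}\to\R$ an $L$-Lipschitz function and $\zeta(0)=0$. (For the definition by a finite open cover used in \cite{DMT}, take for $R$ a Lebesgue number of the cover.) The \emph{boundary character} consists of $L$, $R$ and the number of balls of radius $R$ needed to cover $\partial\Om$. Unless stated otherwise, $C$ depends only on these and on $s,p,d$. Put
\[
K=1+L,\qquad r=\frac R4,\qquad \rho=\frac{r}{4K^2},\qquad U=\{x'\in\R^{d-1}:|x'|<\rho\},\qquad Q=U\times(0,r).
\]
The map $\Phi(x',t)=(x',\zeta(x')+t)$ preserves Lebesgue measure, and
\begin{equation}\label{eq:bilip}
|x'-y'|\le|\Phi(x',t)-\Phi(y',t)|\le K|x'-y'| .
\end{equation}
The \emph{patch} at $\xi$ is $\Gamma=\Phi(U\times\{0\})\subset\partial\Om$. It contains $\partial\Om\cap B_\rho(\xi)$, and $dx'\le d\sigma\le K\,dx'$ on it. Moreover, $\Phi(Q)\subset\Om$ and
\begin{equation}\label{eq:dist}
t/K\le\delta(\Phi(x',t))\le t\qquad\text{for }(x',t)\in Q .
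\end{equation}
Indeed, the ball of radius $t/K$ about $\Phi(x',t)$ lies in $B_R(0)$, as $K\rho+2r<R$. It also lies above the graph, as $x_d-\zeta(x')$ is a $K$-Lipschitz function equal to $t$ at its center. The upper bound holds because $\Phi(x',0)\in\partial\Om$.

\section{A nonlocal Hardy-type inequality on a boundary patch}\label{sec:patch}

Fix a patch and $u\in C(\overline\Om)$. Let $v=u\circ\Phi$, $h=g\circ\Phi$ and $\lambda=1-\frac1{2K}$. On $Q$ define
\[
H(x',t)=\sum_{k=0}^\infty h(x',\lambda^kt),
\qquad\text{and write}\qquad
\|F\|_*^p=\int_U\int_0^r\frac{|F(x',t)|^p}{t^{ps}}\,dt\,dx' .
\]

\begin{prop}\label{prop:ray}
For every $(x',t)\in Q$,
\begin{equation}\label{eq:ray}
|v(x',t)-v(x',0)|\le 2\cdot3^d\,H(x',t).
\end{equation}
Furthermore,
\begin{equation}\label{eq:H}
\|H\|_*\le\frac{\|h\|_*}{1-\lambda^{s-1/p}}\le C\,|u|_{\Wf(\Om)} .
\end{equation}
\end{prop}

\begin{proof}
The points $\Phi(x',t)$ and $\Phi(x',\lambda t)$ are at distance $t/(2K)$, which is at most $\frac12\delta(\Phi(x',t))$ by \eqref{eq:dist}. So Lemma \ref{lem:two} gives
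\[
|v(x',t)-v(x',\lambda t)|\le3^d\big(h(x',t)+h(x',\lambda t)\big).
\]
Replace $t$ by $\lambda^kt$ and sum over $k\ge0$. Since $v(x',\lambda^kt)\to v(x',0)$, we obtain \eqref{eq:ray}.

The substitution $\tau=\lambda^kt$ shows that the $k$th term of $H$ has norm at most $\lambda^{k(s-1/p)}\|h\|_*$. As $s>1/p$, Minkowski's inequality gives the first bound in \eqref{eq:H}. The second follows from \eqref{eq:jensen}, because $t^{-ps}\le\delta(\Phi(x',t))^{-ps}$.
\end{proof}

\section{Results on Lipschitz domains}\label{sec:lip}

Choose a maximal $\rho/2$-separated set $\xi_1,\dots,\xi_N$ in $\partial\Om$. The balls $B_{\rho/2}(\xi_j)$ cover $\partial\Om$. The number $N$, and with it $\sigma(\partial\Om)$, is bounded in terms of $d$ and the boundary character. Let $\Gamma_j$ be the patch at $\xi_j$.

\subsection{Trace theorem for Lipschitz domains}\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
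By density, it is enough to prove \eqref{eq:trace} for $u\in C^{0,1}(\overline\Om)$. In the first two steps we work on one patch.

\emph{Step 1. The $L^p$-norm.} By \eqref{eq:ray}, $|v(x',0)|\le|v(x',t)|+2\cdot3^dH(x',t)$. Take $p$th powers, average over $t\in(0,r)$ and integrate over $U$ to get
\begin{equation}\label{eq:Lp}
\int_U|v(x',0)|^p\,dx'\le C\big(r^{-1}\|u\|^p_{L^p(\Om)}+r^{ps-1}\|H\|_*^p\big).
\end{equation}

\emph{Step 2. The seminorm.} For distinct $x',y'\in U$, let $t=2K^2|x'-y'|$, so that $0<t<r$. By \eqref{eq:bilip} and \eqref{eq:dist},
\[
|\Phi(x',t)-\Phi(y',t)|\le \frac t{2K}\le\frac12\,\delta(\Phi(x',t)).
\]
Thus Lemma \ref{lem:two} gives $|v(x',t)-v(y',t)|\le3^d(h(x',t)+h(y',t))$. Adding \eqref{eq:ray} at $x'$ and at $y'$, and using $h\le H$, we find
\begin{equation}\label{eq:pair}
|v(x',0)-v(y',0)|\le3^{d+1}\big(H(x',t)+H(y',t)\big).
\end{equation}
By symmetry in $x',y'$, and then polar coordinates for $z=y'-x'\in\R^{d-1}$,
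\begin{equation}\label{eq:semi}
\int_U\int_U\frac{|v(x',0)-v(y',0)|^p}{|x'-y'|^{d+ps-2}}\,dy'\,dx'
\le C\int_U\int_{|z|<2\rho}\frac{H(x',2K^2|z|)^p}{|z|^{d+ps-2}}\,dz\,dx'
\le C\|H\|_*^p .
\end{equation}

\emph{Step 3. Summing over the patches.} By \eqref{eq:Lp} and \eqref{eq:H}, $\|u\|_{L^p(\partial\Om)}\le C\|u\|_{\Wf(\Om)}$. Any $\xi,\eta\in\partial\Om$ with $|\xi-\eta|<\rho/2$ lie in a common $\Gamma_j$. By \eqref{eq:bilip}, \eqref{eq:semi} and \eqref{eq:H}, such pairs contribute at most $C|u|^p_{\Wf(\Om)}$ to the double integral over $\partial\Om\times\partial\Om$. The other pairs contribute at most $2^p(2/\rho)^{d+ps-2}\sigma(\partial\Om)\|u\|^p_{L^p(\partial\Om)}$. This proves \eqref{eq:trace}.
\end{proof}

\subsection{Hardy-type and Poincar\'e-type inequalities for Lipschitz domains}

In this subsection $C$ may also depend on $\diam\Om$.

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
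By density and Fatou's lemma, we may take $u\in C_c^{0,1}(\Om)$.

\emph{Step 1. Near the boundary.} On each patch $v(x',0)=0$, so Proposition \ref{prop:ray} gives $\|v\|_*\le C|u|_{\Wf(\Om)}$. The set $\Phi(Q)$ over $\Gamma_j$ contains $\Om\cap B_\rho(\xi_j)$, because $0<x_d-\zeta(x')<K\rho<r$ there. These $N$ sets therefore cover $S=\{x\in\Om:\delta(x)<\rho/2\}$, and \eqref{eq:dist} yields
\begin{equation}\label{eq:layer}
\int_S\frac{|u(x)|^p}{\delta(x)^{ps}}\,dx\le C|u|^p_{\Wf(\Om)} .
\end{equation}

\emph{Step 2. In the interior.} Fix a vector $e$ of length $\rho/4$. For $x\in\Om$, put $x_k=x+ke$. As long as $x_k\in\Om\setminus S$, Lemma \ref{lem:two} applies to the pair $x_k,x_{k+1}$, and in particular $x_{k+1}\in\Om$. Since $\Om$ is bounded, there is a first $m\ge0$ with $x_m\in S$, and $m\le M:=\lfloor4\diam(\Om)/\rho\rfloor$. Let $f=|u|\chi_S+2\cdot3^dg$ in $\Om$ and $f=0$ elsewhere. Then
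\[
|u(x)|\le|u(x_m)|+2\cdot3^d\sum_{k=0}^mg(x_k)\le\sum_{k=0}^Mf(x+ke).
\]
Take $L^p$-norms and use \eqref{eq:layer}, \eqref{eq:jensen} and $\delta\le\diam\Om$. The result is the Poincar\'e-type inequality
\[
\|u\|_{L^p(\Om)}\le(M+1)\|f\|_{L^p(\R^d)}\le C|u|_{\Wf(\Om)} .
\]
Since $\delta\ge\rho/2$ on $\Om\setminus S$, this and \eqref{eq:layer} give \eqref{eq:hardy}.
\end{proof}

\subsection{Shorter ranges of interaction}

For $\vartheta\in(0,1]$, define $|u|_{\Wf_\vartheta(\Om)}$ by replacing $\delta$ with $\vartheta\delta$ in both places in the definition of $|u|_{\Wf(\Om)}$. The trace estimate on a stripe in \cite[Theorem 4.1]{DMT} carries the factor $\vartheta^{ps-p}$. Our argument gives the same factor on $\Om$. The subdivision used below is borrowed from \cite[Lemma 2.2]{DMT}.

\begin{prop}\label{prop:theta}
There is a constant $C$, independent of $\vartheta\in(0,1]$, such that
\[
\|u\|^p_{W^{s-1/p,p}(\partial\Om)}\le C\Big(\|u\|^p_{L^p(\Om)}+\vartheta^{ps-p}|u|^p_{\Wf_\vartheta(\Om)}\Big)\qquad\text{for all }u\in C^{0,1}(\overline\Om).
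\]
\end{prop}

\begin{proof}
Define $g(x)$ by averaging over $B_{\vartheta\delta(x)}(x)$. Jensen's inequality now gives $\|h\|_*\le C\vartheta^s|u|_{\Wf_\vartheta(\Om)}$. Lemma \ref{lem:two} holds for $|x-y|\le\frac12\vartheta\delta(x)$, by the same proof with $B=B_{\vartheta\delta(x)/2}(y)$. Taking $\lambda=1-\frac\vartheta{2K}$, we get \eqref{eq:ray} as before. Since $1-\lambda^{s-1/p}\ge(s-1/p)(1-\lambda)$, we also get $\|H\|_*\le C\vartheta^{-1}\|h\|_*$.

In Step 2 of Section \ref{sec:trace}, keep $z=y'-x'$ and $t=2K^2|z|$, and divide the segment $[x',y']\subset U$ into $n=\lceil1/\vartheta\rceil$ equal parts. The two-point inequality applies to the images at height $t$ of consecutive division points, so
\[
|v(x',t)-v(y',t)|\le2\cdot3^d\sum_{j=0}^nh\Big(x'+\frac jn z,\,2K^2|z|\Big).
\]
Translate $x'$ for fixed $z$ and use polar coordinates as in \eqref{eq:semi}. This shows that each of the $n+1\le3/\vartheta$ terms has norm at most $C\|h\|_*$ in $L^p(U\times U,|x'-y'|^{2-d-ps}dx'dy')$. Together with \eqref{eq:ray}, it bounds the left side of \eqref{eq:semi} by $C\vartheta^{-p}\|h\|_*^p\le C\vartheta^{ps-p}|u|^p_{\Wf_\vartheta(\Om)}$. Steps 1 and 3 go through with this bound and the new bound for $\|H\|_*$.
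\end{proof}

\section{Conclusion}

The trace theorem and the Hardy-type inequality for $\Wf(\Om)$ both follow from the overlap of neighboring interaction balls and the convergence of $\sum_k\lambda^{k(s-1/p)}$. The seminorm enters only through \eqref{eq:jensen}. The estimates therefore hold, for functions continuous on $\overline\Om$, with $\int_\Om g^p\delta^{-ps}\,dx$ in place of $|u|^p_{\Wf(\Om)}$. This weaker quantity is of the type introduced by Foss \cite{Foss}. We have not addressed the rough boundaries treated there, nor the density theorems and more general localizations of \cite{SD,DHMST}. It would be interesting to see how far the pointwise argument simplifies those results as well.

\end{document}
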